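\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\bd}{\boldsymbol{\cdot}}
\newcommand{\dd}{\mathsf d}

\title{The Gao-Zhuang conjecture for nilpotent groups and for groups
with abelianization of order at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a finite group $G$, let $\dd(G)$ be the small Davenport constant and
let $E(G)$ be the Gao constant. Gao and Zhuang conjectured that
$E(G)=\dd(G)+|G|$. We prove this for every finite group whose commutator
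subgroup $G'$ has index at least $5$. It follows that the conjecture holds
for all finite nilpotent groups, in particular for all finite $p$-groups,
and for all groups of order coprime to $6$. We also prove it for all but
finitely many simple groups and symmetric groups. Finally, for an arbitrary
finite group and every multiple $m\ge |G|+3|G'|$ of its exponent, we show
that $\dd(G)+m$ terms always contain a product-one subsequence of length
$m$. This answers a question of Qu, Wang and Li. The proofs do not require
the value of $\dd(G)$.
\end{abstract}

\noindent\textbf{Keywords.}
Product-one sequence; Gao-Zhuang conjecture; Gao constant; small Davenport
constant; nilpotent group; quasirandom group.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 11B75; Secondary 20D60.

\section{Introduction}

Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} proved that among any $2n-1$ elements
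of a cyclic group of order $n$ there are $n$ with sum zero. Over an
arbitrary finite group $G$, one looks instead for terms which multiply to
the identity in some order. Such terms form a \emph{product-one} sequence.
The small Davenport constant $\dd(G)$ is the maximal length of a sequence
with no nonempty product-one subsequence. For a positive multiple $m$ of
$\exp(G)$, let $\mathsf s_m(G)$ be the least length that forces a
product-one subsequence of exactly $m$ terms. The Gao constant is
$E(G)=\mathsf s_{|G|}(G)$. Adjoining $m-1$ copies of the identity to a
longest product-one free sequence shows that
\begin{equation}\label{eq:lower}
\mathsf s_m(G)\ge \dd(G)+m.
\end{equation}

For abelian groups, Gao \cite{Gao1996,Gao2003} proved that
\eqref{eq:lower} is an equality whenever $m\ge|G|$. Gao and Zhuang
\cite{ZG} conjectured that $E(G)=\dd(G)+|G|$ for all finite groups. This has
been established for several special families. Bass \cite{Bass} treated
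dihedral groups, dicyclic groups and groups whose order is a product of two
primes, and Han and Zhang \cite{HZ} treated the groups
$C_k\ltimes C_{kl}$. Qu, Gao and Li settled the groups with a cyclic
subgroup whose index is the least prime divisor of $|G|$; see
\cite[Corollary~4.5]{QWL}. Generalized dihedral groups over an abelian
$p$-group of odd order are treated in \cite{Ren}. The Heisenberg group
$H_{p^3}$, for an odd prime $p$, was handled by Godara and Sarkar \cite{GS}
for $p=3$ and by Qu and Wang \cite{QW} in general. The latter proof uses
Volkmann's formula $\dd(H_{p^3})=3p-3$ from \cite{Volkmann}.

For general groups, the known results bound $E(G)$ in terms of $|G|$. Olson
\cite{Olson} proved $E(G)\le 2|G|-1$. Recently Qu \cite{Qu} proved
$E(G)\le |G|+|G|/p+p-2$ for noncyclic $G$, where $p$ is the least prime
divisor of $|G|$. That paper also surveys the known cases of the conjecture.

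Our main result needs only a mild condition on the commutator subgroup $G'$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group with $|G:G'|\ge5$. Then $\mathsf s_m(G)=\dd(G)+m$
for every multiple $m\ge|G|$ of $\exp(G)$. In particular,
$$E(G)=\dd(G)+|G|.$$
\end{theorem}

The commutator subgroup of $H_{p^3}$ has index $p^2\ge9$, so the Gao-Zhuang
equality of \cite{QW} is a special case. More generally, we obtain the
following.

\begin{corollary}\label{cor:nilpotent}
The equality $E(G)=\dd(G)+|G|$ holds for every finite nilpotent group and
for every finite group of order coprime to $6$.
\end{corollary}

If the prescribed length is increased slightly, no hypothesis on $G$ is
needed.

\begin{theorem}\label{thm:all}
Let $G$ be any finite group. Then $\mathsf s_m(G)=\dd(G)+m$ for every
multiple $m\ge|G|+3|G'|$ of $\exp(G)$.
\end{theorem}

Let $\ell(G)$ be the least $t$ such that \eqref{eq:lower} is an equality for
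all $m=k\exp(G)$ with $k\ge t$. Qu, Wang and Li \cite[Problem~4.7]{QWL}
asked whether $\ell(G)$ is always finite, and for general upper bounds.
Theorem~\ref{thm:all} gives $\ell(G)\le4|G|/\exp(G)$ for every finite group.

The method also applies to many groups with small abelianization.

\begin{theorem}\label{thm:quasi}
Let $G$ be a finite nonabelian group such that every nontrivial irreducible
complex representation of $G'$ has dimension at least $10^6$. Then
$\mathsf s_m(G)=\dd(G)+m$ for every multiple $m\ge|G|$ of $\exp(G)$. In
particular, $E(G)=\dd(G)+|G|$ for all but finitely many finite simple groups
and all but finitely many symmetric groups.
\end{theorem}

We do not prove the conjecture in full. The groups left open have
$|G:G'|\le4$ and are covered neither by Theorem~\ref{thm:quasi} nor by the
earlier work.

The proof selects a coset $aH=Ha$ that contains many terms of the given
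sequence. Using only the definition of $\dd(G)$, we show that all but
$\dd(G)-\dd(H)$ of the terms outside this coset can be cancelled, if a
limited number of terms from the coset are used to realize conjugations. The
remaining error lies in $H$. We correct it by reordering the other terms of
the coset and omitting some of them. If either step fails, then few terms
are lost on passing to a smaller coset. A suitable weight function rules
this out.

Several ingredients come from earlier work. Cosets $aH=Ha$ whose terms
represent a whole coset of $H$ appear in Olson's paper \cite{Olson}. We
control lengths by Gao's argument \cite{Gao1996}. Greedy enlargement of a
set of ordered products was used by Geroldinger and Grynkiewicz \cite{GG}
for the large Davenport constant, and the growth of such sets is central to
\cite{Volkmann,QW}. Theorem~\ref{thm:quasi} uses Gowers' theorem on
quasirandom groups \cite{Gowers,NP}.

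Section~2 fixes the notation, and Section~3 contains the lemmas.
Theorems~\ref{thm:main} and~\ref{thm:all} and Corollary~\ref{cor:nilpotent}
are proved in Section~4, and Theorem~\ref{thm:quasi} is proved in Section~5.

\section{Notation and terminology}

Groups are finite and are written multiplicatively unless we say otherwise.
For a fixed group $G$ we put
$$n=|G|,\qquad P=G',\qquad c=|P|,\qquad q=|G:P|,\qquad d=\dd(G).$$
For a subgroup $H\le G$, define
$$r(H)=|PH:H|=|P:P\cap H|,\qquad u(H)=|G:PH|.$$
Thus $|G:H|=r(H)u(H)$. If $H_1\le H$, then $r(H)$ divides $r(H_1)$ and
$u(H)$ divides $u(H_1)$.

Our notation for sequences follows \cite{GG,QW}. A sequence over a set
$X\subseteq G$ is a finite multiset of elements of $X$. We write $|S|$ for
the length of $S$, $\supp(S)$ for its support, $S\bd T$ for concatenation,
and $T\mid S$ if $T$ is a subsequence of $S$. In the last case,
$S\bd T^{[-1]}$ is the complementary subsequence. The terms of $S$ that lie
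in $X$ form the subsequence $S_X$.

The set of products of all terms of $S$, taken in all possible orders, is
$\pi(S)$. It is $\{1\}$ if $S$ is empty. We let $\Pi_k(S)$ be the union of
the sets $\pi(T)$ with $T\mid S$ and $|T|=k$. If $S$ is a sequence over a
subgroup $K$, then $\pi(S)$ lies in one coset of $K'$. The small Davenport
constant does not increase on passing to a subgroup or a quotient.

\begin{definition}
A coset $C=aH$ of a subgroup $H\le G$ is \emph{admissible} if $aH=Ha$. For
such a coset we always write
$$K=\langle C\rangle=\langle a\rangle H,\qquad N=K',\qquad
\beta=\min\{|H|,\ 2|H:N|-1\}.$$
The groups attached in the same way to an admissible coset $C_i$ are denoted
by $H_i$, $K_i$, $N_i$.
\end{definition}

Since $K/H$ is cyclic, we have $N\le H$, and $\beta\ge|H:N|$. Subgroups are
admissible cosets. A nonempty intersection of admissible cosets is
admissible, because any element of the intersection normalizes both
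subgroups. If $C_1\subsetneq C$ are admissible, then $H_1<H$ and
$N_1\le N$.

\begin{definition}
Let $C=aH$ be admissible. A \emph{cell} of $C$ is a coset $D\subseteq C$ of
a subgroup $H_D$ with $N\le H_D\le H$. Its \emph{index} is $i(D)=|H:H_D|$.
A sequence $Q$ over $C$ is \emph{spread} if, for every cell $D$, at least
$i(D)-1$ terms of $Q$ lie outside $D$.
\end{definition}

Each cell is admissible, as $H_D$ is normal in $K$.

\section{Some necessary lemmas}

We use the addition theorems of Kneser and of Kemperman and Scherk.

\begin{lemma}[{see \cite[Section~5.2]{GHK}}]\label{lem:addition}
Let $A_1,\ldots,A_k$ be subsets of an additive finite abelian group, each
containing $0$, and let $A=A_1+\cdots+A_k$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $B_1$ is the stabilizer of $A$, then
$|A|\ge|B_1|+\sum_{j=1}^k\bigl(|A_j+B_1|-|B_1|\bigr)$.
\item If $0+\cdots+0$ is the only representation of $0$ in this sumset, then
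$|A|\ge1+\sum_{j=1}^k(|A_j|-1)$.
\end{enumerate}
\end{lemma}

The next lemma is essentially a statement about abelian groups. Its proof is
Gao's argument \cite{Gao1996}; see \cite{GMO} for sharper results of this
kind.

\begin{lemma}\label{lem:complete}
Let $C=aH$ be admissible, let $\ell\ge\dd(H)$, and let $V=F\bd Q$ be a
sequence over $C$. Suppose that $\pi(F)$ is a coset of $N$, that $Q$ is
spread, and that $|Q|\ge\ell+|H:N|-1$. Then
$\Pi_{|V|-\ell}(V)=a^{|V|-\ell}H$.
\end{lemma}

\begin{proof}
If we delete any $\ell$ terms of $Q$ from $V$, the rest still contains $F$,
so its products form a whole coset of $N$. Write $K/N$ additively and put
$B=H/N$. It suffices to show that the sums of $\ell$ terms of the image of
$Q$ fill a coset of $B$. We may assume that $B$ is nontrivial. Subtract a
most frequent term from every term of this image. We obtain a sequence
$\overline Q$ over $B$ in which $0$ has the largest multiplicity, say $h$.

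Let $A$ be the sum of the sets $\{0,x\}$, with $x$ running through the terms
of $\overline Q$, and let $B_1$ be the stabilizer of $A$. Since $Q$ is
spread, at least $|B:B_1|-1$ terms of $\overline Q$ lie outside $B_1$. Hence
$A=B$ by Lemma~\ref{lem:addition}(i).

Fix $x\in B$. A shortest subsequence of $\overline Q$ with sum $x$, possibly
empty, is zero-sum free. So its terms are nonzero and its length is at most
$\dd(B)\le\ell$. Among the subsequences of nonzero terms with sum $x$ and
length at most $\ell$, choose a longest one, $T$.

Suppose that $|T|<\ell-h$. The number of nonzero terms outside $T$ is then
$$|\overline Q|-h-|T|>|\overline Q|-\ell\ge|B|-1.$$
Their multiplicities are at most $h$, so we can distribute them among $h$
sets with no repetition inside a set. Adjoin $0$ to each set. The sumset
cannot have more than $|B|$ elements, so Lemma~\ref{lem:addition}(ii) gives
a nonempty zero-sum subsequence of at most $h$ of these terms. Adding it to
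$T$ contradicts the choice of $T$. Thus $|T|\ge\ell-h$, and we can pad $T$
with zeros to length $\ell$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $F$ and $Q$ be sequences over $G$, and put $L=\langle\supp(Q)\rangle$.
Suppose that $|\pi(F\bd T)|=|\pi(F)|$ for every $T\mid Q$ with $|T|\le2$.
Then $\pi(F)L'=\pi(F)$.
\end{lemma}

\begin{proof}
Put $X=\pi(F)$. For $g\in\supp(Q)$ we have
$gX\cup Xg\subseteq\pi(F\bd g)$, so $gX=Xg$. Thus $L$ normalizes $X$, and
$M=\{x\in L:Xx=X\}$ is a normal subgroup of $L$. For distinct
$g,g'\in\supp(Q)$ we similarly obtain $Xgg'=Xg'g$. Hence the generators of
$L$ commute modulo $M$, and $L'\le M$.
\end{proof}

We now seek the sequence $F$ required in Lemma~\ref{lem:complete}. Care is
needed, since removing $F$ must leave a spread sequence.

\begin{lemma}\label{lem:inside}
Let $C=aH$ be admissible, let $\ell\ge\dd(H)$, and let $V$ be a sequence over
$C$ with $|V|\ge\ell+2|N|+\beta-3$. If
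$\Pi_{|V|-\ell}(V)\ne a^{|V|-\ell}H$, then there is an admissible coset
$C_1\subsetneq C$ such that
$$|V|-|V_{C_1}|\le|H:NH_1|-2+2\bigl(|N|-|N_1|\bigr).$$
\end{lemma}

\begin{proof}
If $V$ is not spread, then some cell $D$ misses at most $i(D)-2$ terms of
$V$, and we take $C_1=D$. So assume that $V$ is spread. Choose $F\mid V$
with $|\pi(F)|$ as large as possible subject to the conditions
\begin{equation}\label{eq:F}
|F|\le2\bigl(|\pi(F)|-1\bigr)
\qquad\text{and}\qquad
Q:=V\bd F^{[-1]}\ \text{is spread}.
\end{equation}
The empty sequence satisfies \eqref{eq:F}, so this choice is possible.

If $|\pi(F)|=|N|$, then $|Q|\ge\ell+\beta-1\ge\ell+|H:N|-1$, and
Lemma~\ref{lem:complete} contradicts the hypothesis. Hence $|\pi(F)|<|N|$.
In particular $N\ne1$, so $\beta=2|H:N|-1$ and $\ell\ge1$. Since
$|F|\le2(|N|-2)$, we obtain
\begin{equation}\label{eq:Q}
|Q|\ge\ell+\beta+1>2|H:N|.
\end{equation}

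Call a cell $D$ \emph{critical} if at most $i(D)$ terms of $Q$ lie outside
it. The cell $C$ is critical. Any two critical cells $D$ and $D^*$ meet, by
\eqref{eq:Q}, so $D\cap D^*$ is a cell. If neither contains the other, then
$$i(D\cap D^*)\ge2\max\{i(D),i(D^*)\}\ge i(D)+i(D^*).$$
So $D\cap D^*$ is critical in every case. It follows that there is a
critical cell $D$ contained in all critical cells. By \eqref{eq:Q}, the
sequence $Q_D$ is nonempty.

Let $T\mid Q_D$ with $|T|\le2$. Deleting $T$ from $Q$ does not change the
number of terms outside a critical cell. It leaves at least $i(D^*)-1$ terms
outside any other cell $D^*$. Thus $Q\bd T^{[-1]}$ is spread. If
$|\pi(F\bd T)|>|\pi(F)|$, then $F\bd T$ satisfies \eqref{eq:F}, contrary to
the choice of $F$. So Lemma~\ref{lem:growth} applies to $F$ and $Q_D$.

Put $L=\langle\supp(Q_D)\rangle\le K$. Then $\pi(F)$ is a union of cosets of
$L'$ and is a proper subset of a coset of $N$. Therefore
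$$|\pi(F)|\le|N|-|L'|.$$
In particular $L\ne K$, and $C_1=D\cap L$ is an admissible coset properly
contained in $C$. We have $N_1\le L'$ and $NH_1\le H_D$. Consequently
$$|V|-|V_{C_1}|\le|F|+i(D)\le2\bigl(|N|-|N_1|-1\bigr)+|H:NH_1|.\qedhere$$
\end{proof}

The following lemma deals with the terms outside $C$. It is the step which
produces the exact constant $\dd(G)$.

\begin{lemma}\label{lem:outside}
Let $m$ be a positive multiple of $\exp(G)$, and let $S$ be a sequence over
$G$ with $|S|=m+d$ and $1\notin\Pi_m(S)$. Let $C=aH$ be admissible, put
$r=r(H)$, and suppose that $|S_C|\ge d+r-1$. Then there is $V\mid S_C$ for
which one of the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item $|S_C|-|V|\le r-2$, and $V$ is a sequence over an admissible coset
$C_1\subsetneq C$.
\item $|S_C|-|V|\le r-1$, and $\Pi_{|V|-\ell}(V)\ne a^{|V|-\ell}H$ for some
integer $\ell$ with $\dd(H)\le\ell\le d$.
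\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: choosing terms outside $C$.}
Put $R=S_{G\setminus C}$. Choose a longest subsequence
$t_1\bd\ldots\bd t_k$ of $R$, possibly empty, for which there are
$h_1,\ldots,h_k\in H$ with
\begin{equation}\label{eq:target}
(t_1a^{-1}h_1)(t_2a^{-1}h_2)\cdots(t_ka^{-1}h_k)=1.
\end{equation}
The elements $h_i$ need not be terms of $S$. We claim that
\begin{equation}\label{eq:leftover}
|R|-k\le d-\dd(H).
\end{equation}
Suppose not. Take the elements $ta^{-1}$, for the $|R|-k$ remaining terms
$t$ of $R$, together with a product-one free sequence over $H$ of length
$\dd(H)$. This sequence has more than $d$ terms. So it has a nonempty
product-one subsequence, which must involve some $ta^{-1}$. Rotate the
ordering so that it starts with such a term, and combine consecutive terms
of the auxiliary sequence over $H$. This gives a nonempty relation of the
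form \eqref{eq:target}. Multiplying the two relations contradicts the
maximality of $k$, and \eqref{eq:leftover} follows.

\smallskip
\textit{Step 2: realizing the relation.}
We construct a subsequence $W$ of $S$ and a set $X$ with
\begin{equation}\label{eq:X}
X=HX\subseteq H\pi(W).
\end{equation}
Initially $W$ is empty and $X=H$. For $i=1,\ldots,k$, \emph{stage} $i$ runs
as follows. First append $t_i$ to $W$ and replace $X$ by $Xt_i$. Then, as
long as some unused term $g$ of $S_C$ satisfies $gX\ne Xg$, append $g$ to
$W$ and replace $X$ by $gX\cup Xg$. We call these terms $g$ \emph{spacers}.
Both operations preserve \eqref{eq:X}, since $g$ normalizes $H$.

By \eqref{eq:X}, the set $X$ always lies in one coset of $PH$, so it
consists of at most $r$ right cosets of $H$. Each spacer increases their
number. Hence at most $r-1$ spacers are used in total.

Suppose that $X$ is not normalized by $K$ at the end of some stage. Then we
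stop, and let $V$ consist of the unused terms of $S_C$. Every coset of $PH$
is normalized by $G$, so $X$ is not a whole coset, and at most $r-2$ spacers
have been used. The nonempty sequence $V$ lies in the proper subgroup
$L=\{x\in K:xX=Xx\}$ of $K$. Thus (i) holds with $C_1=C\cap L$.

We may therefore assume that $K$ normalizes $X$ at the end of each stage. At
those moments we also have $XH=HX=X$. Let $z_i$ be the product of the first
$i$ brackets in \eqref{eq:target}. We claim that, at the end of stage $i$,
\begin{equation}\label{eq:invariant}
a^{|W|}z_i\in X.
\end{equation}
This is true at the start, with $z_0=1$. Assume it for $i-1$. Just after
$t_i$ is appended, we have $a^{|W|-1}z_{i-1}t_i\in X$. This remains true
after each spacer $g$, because the new set contains $gX$, is invariant under
left multiplication by $H$, and $ga^j\in Ha^{j+1}$ for all $j$. At the end
of the stage we may conjugate by $a$ and then multiply on the right by
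$h_i$. This gives $a^{|W|}z_{i-1}t_ia^{-1}h_i\in X$, which is
\eqref{eq:invariant}. Since $z_k=1$, the final sequence $W$ satisfies
\begin{equation}\label{eq:W}
a^{|W|}\in H\pi(W).
\end{equation}

\smallskip
\textit{Step 3: counting terms.}
Let $V$ consist of the unused terms of $S_C$, and put $\ell=d-(|R|-k)$. Then
$|S_C|-|V|\le r-1$, and $\dd(H)\le\ell\le d$ by \eqref{eq:leftover}. Also
$|W|+|V|=m+\ell$. By \eqref{eq:W} there is $x\in\pi(W)\cap Ha^{|W|}$. As
$a^m=1$, we have
$$x^{-1}\in a^{m-|W|}H=a^{|V|-\ell}H.$$
If $x^{-1}\in\Pi_{|V|-\ell}(V)$, then $W$ together with $m-|W|$ terms of $V$
is a product-one subsequence of length $m$. This is excluded, so (ii) holds.
\end{proof}

It remains to define a weight that pays for the terms lost in
Lemmas~\ref{lem:inside} and~\ref{lem:outside}. Put
$$w(1)=1,\qquad w(2)=w(3)=2,\qquad w(4)=3,\qquad w(x)=x-3\quad(x\ge5).$$
For a subgroup $H\le G$, let
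$$\Theta(H)=
\begin{cases}
r(H)&\text{if }u(H)=1,\\
r(H)\,w(u(H))+2&\text{if }u(H)>1.
\end{cases}$$

\begin{lemma}\label{lem:weight}
Let $H_1<H\le G$. Put $\rho=|H:H_1|$ if $H\ne G$, and $\rho=u(H_1)$ if
$H=G$. Then
$$\Theta(H_1)-\Theta(H)\ge r(H)+\rho-3.$$
\end{lemma}

\begin{proof}
Write $r=r(H)$, $u=u(H)$, $r(H_1)=br$ and $u(H_1)=eu$. Then $b$ and $e$ are
positive integers with $be=|H:H_1|$. If $e=1$, then $\rho\le b$ and
$$\Theta(H_1)-\Theta(H)=r(b-1)w(u)\ge r+b-2,$$
where we used $b\ge2$.

Now let $e\ge2$. Put $\varepsilon=2$ if $u=1$, and $\varepsilon=0$
otherwise. We have
$$w(eu)-w(u)\ge\max\{1,\ e-2-\varepsilon\}.$$
Indeed, for $u=1$ this follows from $w(e)\ge\max\{2,e-3\}$. For $u=2$, the
left side is $1$ if $e=2$ and is $2e-5$ if $e\ge3$. For $u\ge3$, it is at
least $(eu-3)-(u-1)\ge3e-5$. Therefore
\begin{align*}
\Theta(H_1)-\Theta(H)&=(b-1)\,r\,w(eu)+r\bigl(w(eu)-w(u)\bigr)+\varepsilon\\
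&\ge(b-1)\,r\,w(eu)+r+e-3.
\end{align*}
If $H=G$, then $\rho=e$ and we are done. If $H\ne G$, then $\rho=be$, and it
suffices to show that $r\,w(eu)\ge e$. Note that $w(x)\ge x/3$ for all $x$,
and $w(x)\ge x/2$ for $x\ne5$. If $u\ge2$, then $eu\ne5$, so $w(eu)\ge e$.
If $u=1$, then $PH=G$. As subgroups of index $2$ contain $P$, this forces
$r=|G:H|\ge3$, and so $r\,w(e)\ge e$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:all}}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:all}]
We prove that $\mathsf s_m(G)=d+m$ for every multiple $m$ of $\exp(G)$ with
\begin{equation}\label{eq:m}
m\ge\bigl(w(q)+3\bigr)c.
\end{equation}
The right side equals $n$ when $q\ge5$, and it is always at most $n+3c$. So
both theorems follow.

By \eqref{eq:lower}, only the upper bound is needed. Suppose, to the
contrary, that $S$ is a sequence over $G$ with $|S|=m+d$ and
$1\notin\Pi_m(S)$. For an admissible coset $C=aH$, define
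$$\Psi(C)=|S_C|-2|N|+\Theta(H).$$
Among the admissible cosets that maximize $\Psi$, choose $C$ minimal with
respect to inclusion. Put $r=r(H)$.

\medskip
\noindent\textbf{Claim 1.} $|S_C|\ge d+r+2|N|+\beta-4$.

\smallskip
\noindent{\sl Proof of Claim 1.}
We have $\Psi(C)\ge\Psi(G)=m+d-2c+1$. It is therefore enough to show that
\begin{equation}\label{eq:size}
2c-5+\Theta(H)+r+\beta\le m.
\end{equation}
Note that $\Theta(1)\le c\,w(q)+2$.

If $H=1$, then $r=c$ and $\beta=1$. The left side of \eqref{eq:size} is at
most $(w(q)+3)c-2$.

If $1<H<G$, then Lemma~\ref{lem:weight} with $H_1=1$ gives
$\Theta(H)+r+|H|\le\Theta(1)+3$. Since $\beta\le|H|$, the left side is at
most $(w(q)+2)c$.

If $H=G$, the left side is $2c-3+\min\{n,2q-1\}$. This is at most $n-1$ if
$c=1$, and at most $2c-2$ if $q=1$. If $c,q\ge2$, it is at most
$2c+2q-4\le cq=n$. Since \eqref{eq:m} implies $m\ge\max\{n,4c\}$, the claim
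follows. \qed

\medskip
\noindent\textbf{Claim 2.} There is an admissible coset $C_1\subsetneq C$
with
$$|S_C|-|S_{C_1}|\le r+|H:NH_1|-3+2\bigl(|N|-|N_1|\bigr).$$

\smallskip
\noindent{\sl Proof of Claim 2.}
By Claim~1 we have $|S_C|\ge d+r-1$, so Lemma~\ref{lem:outside} applies. In
case (i), the coset $C_1$ given there has the required property. In case
(ii), Claim~1 gives
$$|V|\ge|S_C|-(r-1)\ge\ell+2|N|+\beta-3.$$
Now Lemma~\ref{lem:inside} provides $C_1$, and we add $r-1$ to the bound
stated there. \qed

\medskip
We always have $|H:NH_1|\le|H:H_1|$. If $H=G$, then $N=P$ and
$|H:NH_1|=u(H_1)$. Hence Claim~2 and Lemma~\ref{lem:weight} give
$$|S_C|-|S_{C_1}|\le\Theta(H_1)-\Theta(H)+2\bigl(|N|-|N_1|\bigr).$$
This says that $\Psi(C_1)\ge\Psi(C)$, contrary to the choice of $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nilpotent}]
By Gao's theorem \cite{Gao1996} we may assume that $G$ is nonabelian. If
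$|G|$ is coprime to $6$, then $G$ is solvable by the odd order theorem
\cite{FT}. Hence $|G:G'|\ge5$, and Theorem~\ref{thm:main} applies.

Let $G$ be nilpotent. By Theorem~\ref{thm:main} we may assume that
$|G:G'|\le4$. A nilpotent group with cyclic abelianization is cyclic, so
$G/G'\cong C_2^2$. It follows that $G$ is a $2$-group. By
\cite[Chapter~5, Theorem~4.5]{Gorenstein}, it is dihedral, semidihedral or
generalized quaternion, and so it has a cyclic subgroup of index $2$. For
such groups the equality is the theorem of Qu, Gao and Li recorded in
\cite[Corollary~4.5]{QWL}.
\end{proof}

\section{Proof of Theorem \ref{thm:quasi}}

We use Gowers' theorem \cite{Gowers} in the following form.

\begin{lemma}[{\cite[Corollary~1]{NP}}]\label{lem:gowers}
Let $P$ be a finite group whose nontrivial irreducible complex
representations have dimension at least $k$. If $A_1,A_2,A_3\subseteq P$ and
$|A_1||A_2||A_3|>|P|^3/k$, then $A_1A_2A_3=P$.
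\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
By Theorem~\ref{thm:main} we may assume that $q\le4$. The hypothesis implies
that $P$ is perfect. It also implies that every proper subgroup of $P$ has
index greater than $10^6$, as one sees from the permutation representation
on its cosets. In particular $c>10^6$. Since $P$ is normal in $G$,
Lemma~\ref{lem:gowers} gives the following fact.
\begin{equation}\label{eq:three}
\begin{gathered}
\text{If three sets each have more than $c/100$ elements in some coset of $P$,}\\
\text{then their product contains a coset of $P$.}
\end{gathered}
\end{equation}

Call an admissible coset $C=aH$ \emph{large} if $P\le K$, and \emph{small}
otherwise. If $C$ is large, then $P=N\le H$ and $r(H)=1$. If $C$ is small,
then $|K|\le q\,|K\cap P|<n/10^6$.

Suppose that $m\ge n$ is a multiple of $\exp(G)$, and that $S$ is a sequence
with $|S|=m+d$ and $1\notin\Pi_m(S)$.

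\medskip
\noindent\textbf{Claim 1.} Some small admissible coset $C_0$ contains all
but at most $n/5$ terms of $S$.

\smallskip
\noindent{\sl Proof of Claim 1.}
Let $C$ be large with $|S_C|\ge d+n/2$. We show that some admissible coset
properly contained in $C$ misses at most $3c/50+2$ terms of $S_C$.

Since $r(H)=1$, Lemma~\ref{lem:outside} gives an integer $\ell$ with
$\dd(H)\le\ell\le d$ and $\Pi_{|S_C|-\ell}(S_C)\ne a^{|S_C|-\ell}H$. We try
to construct disjoint subsequences $F_1,F_2,F_3$ of $S_C$, one after
another. Start with $F_j$ empty. As long as $|\pi(F_j)|\le c/100$, add one
or two unused terms so as to increase $|\pi(F_j)|$. At all times
$|F_j|\le c/50$.

Suppose that at some point no increase is possible. By
Lemma~\ref{lem:growth}, the unused terms generate a subgroup $L$ with
$|L'|\le c/100$. Then $L\ne K$, and $C\cap L$ is the required coset.

Otherwise put $F=F_1\bd F_2\bd F_3$. By \eqref{eq:three}, the set $\pi(F)$
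is a coset of $P=N$. The sequence $Q=S_C\bd F^{[-1]}$ has more than $d+3$
terms, and $|H:N|\le4$. So Lemma~\ref{lem:complete} shows that $Q$ is not
spread. Hence some cell other than $C$ misses at most two terms of $Q$, and
this cell is the required coset.

Now start with $C=G$ and repeat this step. As $q\le4$, a strictly decreasing
chain of large cosets has at most three members. We therefore reach a small
coset after losing at most $9c/50+6\le n/5$ terms. This bound also shows
that the condition $|S_C|\ge d+n/2$ holds at each step. \qed

\medskip
For a small coset $C=aH$ with $r=r(H)$, put
$$\tau(C)=\min\{r,\ 3r/100+3|K|\}.$$

\noindent\textbf{Claim 2.} For small $C$, Lemma~\ref{lem:outside} remains
true when $r-1$ and $r-2$ are replaced by $\tau(C)$ throughout its
statement.

\smallskip
\noindent{\sl Proof of Claim 2.}
We may assume that $\tau(C)<r$. Only Step~2 of the proof needs to be
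changed.

First we show that a single stage uses fewer than $|K|$ spacers. Let $X_0$
be the set $X$ just after $t_i$ has been appended. After $j$ spacers of this
stage, we have
$$X=\bigcup_{y\in Y}a^jy^{-1}X_0\,y$$
for some $Y\subseteq K$, with $Y=\{1\}$ when $j=0$. Indeed, for $x\in K$ the
set $xX_0$ depends only on $xH$, and $K/H$ is abelian. Hence, for $g\in C$,
the sets $gX$ and $Xg$ have the displayed form with $j+1$ in place of $j$
and with index sets $Y$ and $Yg$, respectively. Each spacer thus replaces
$Y$ by the strictly larger set $Y\cup Yg$. This proves the assertion.

Now divide the stages into at most three consecutive \emph{rounds}. Each
round starts afresh with $W$ empty and $X=H$, and uses only terms not used
before. It ends after stage $k$, or after the first stage at whose end $X$
consists of more than $r/100$ cosets of $H$. A round uses at most
$r/100+|K|$ spacers, so at most $\tau(C)$ are used in total. If some stage
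ends with $X$ not normalized by $K$, we obtain (i) as before.

Otherwise, let $W_j$ and $X_j$ be the outcome of round $j$. If that round
does not take place, let $W_j$ be empty and $X_j=H$. Each $X_j$ is
normalized by $K$ and satisfies $X_jH=X_j=HX_j\subseteq H\pi(W_j)$. Hence
$$X_1X_2X_3\subseteq H\pi(W_1\bd W_2\bd W_3).$$
Let $W$ consist of $W_1\bd W_2\bd W_3$ and any terms $t_i$ not yet used. We
verify \eqref{eq:W} for this $W$.

Suppose first that the rounds include all $k$ stages. Let $\zeta_j$ be the
product of the brackets of \eqref{eq:target} treated in round $j$, and put
$e_j=|W_j|$. As in \eqref{eq:invariant}, we have $a^{e_j}\zeta_j\in X_j$.
Since $a$ normalizes each $X_j$, the product $X_1X_2X_3$ contains
$$\bigl(a^{e_1+e_2+e_3}\zeta_1a^{-e_2-e_3}\bigr)
\bigl(a^{e_2+e_3}\zeta_2a^{-e_3}\bigr)\bigl(a^{e_3}\zeta_3\bigr)=a^{|W|}.$$

In the remaining case, each $X_j$ consists of more than $r/100$ right cosets
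of $H$ inside one coset of $PH$. Fix a coset of $P$ inside this coset of
$PH$. Each of these cosets of $H$ meets it in $|H\cap P|=c/r$ elements. By
\eqref{eq:three}, the set $X_1X_2X_3$ contains a coset of $P$, so $H\pi(W)$
is a whole coset of $PH$. In the abelian group $G/PH$, every spacer equals
$a$, and $t_1\cdots t_k=a^k$ by \eqref{eq:target}. So this coset contains
$a^{|W|}$.

Thus \eqref{eq:W} holds in both cases, and Step~3 applies unchanged. \qed

\medskip
Starting from $C_0$, we construct a chain of small admissible cosets.
Suppose that
\begin{equation}\label{eq:continue}
|S_{C_i}|\ge d+\tau(C_i)+2|N_i|+|H_i|.
\end{equation}
Then Claim~2 and Lemma~\ref{lem:inside} give $C_{i+1}\subsetneq C_i$ with
$$|S_{C_i}|-|S_{C_{i+1}}|\le\tau(C_i)+|H_i|+2\bigl(|N_i|-|N_{i+1}|\bigr).$$
The chain must end, so \eqref{eq:continue} fails for some $C_e$. Adding the
inequalities and using Claim~1, we get
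\begin{equation}\label{eq:total}
m<\frac n5+2|N_0|+\sum_{i=0}^e|H_i|+\sum_{i=0}^e\tau(C_i).
\end{equation}

The orders $|H_i|$ at least halve at each step, so the two middle terms add
up to at most $4|K_0|<4n/10^6$. Put $r_i=r(H_i)\le c$. At each step, either
$r_i$ at least doubles, or it is unchanged and $u(H_i)$ increases. The
latter happens at most twice, since $q\le4$. Therefore
$$\sum_{i=0}^er_i\le4c,\qquad
\sum_{i=0}^e\sqrt{r_i}\le\Bigl(2+\frac1{1-2^{-1/2}}\Bigr)\sqrt c<6\sqrt c.$$
Moreover, $\tau(C_i)\le3r_i/100+\sqrt{3|K_0|\,r_i}$. Hence
$$\sum_{i=0}^e\tau(C_i)\le\frac{12c}{100}+6\sqrt{\frac{3nc}{10^6}}
<\frac{14n}{100}.$$
Now \eqref{eq:total} gives $m<n/2$, a contradiction. Together with
\eqref{eq:lower}, this proves the first assertion.

A nontrivial representation of a nonabelian simple group is faithful. By
Jordan's theorem on finite linear groups, only finitely many such groups
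have a nontrivial complex representation of dimension less than $10^6$. So
the first assertion covers all but finitely many nonabelian simple groups.
It also covers all sufficiently large symmetric groups, whose commutator
subgroups are alternating groups. Groups of prime order are covered by
\cite{EGZ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass}
J. Bass, Improving the Erd\H{o}s-Ginzburg-Ziv theorem for some non-abelian
groups, J. Number Theory 126 (2007), 217--236.

\bibitem{EGZ}
P. Erd\H{o}s, A. Ginzburg and A. Ziv, Theorem in the additive number theory,
Bull. Res. Council Israel 10F (1961), 41--43.

\bibitem{FT}
W. Feit and J. G. Thompson, Solvability of groups of odd order, Pacific J.
Math. 13 (1963), 775--1029.

\bibitem{Gao1996}
W. Gao, A combinatorial problem on finite abelian groups, J. Number Theory
58 (1996), 100--103.

\bibitem{Gao2003}
W. Gao, On zero-sum subsequences of restricted size II, Discrete Math. 271
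(2003), 51--59.

\bibitem{GG}
A. Geroldinger and D. J. Grynkiewicz, The large Davenport constant I: groups
with a cyclic, index 2 subgroup, J. Pure Appl. Algebra 217 (2013), 863--885.

\bibitem{GHK}
A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations},
Chapman \& Hall/CRC, 2006.

\bibitem{GS}
N. K. Godara and S. Sarkar, A note on a conjecture of Gao and Zhuang for
groups of order 27, J. Algebra Appl. 24 (2025), Paper 2550268.

\bibitem{Gorenstein}
D. Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, 1980.

\bibitem{Gowers}
W. T. Gowers, Quasirandom groups, Combin. Probab. Comput. 17 (2008),
363--387.

\bibitem{GMO}
D. J. Grynkiewicz, E. Marchan and O. Ordaz, Representation of finite abelian
group elements by subsequence sums, J. Th\'eor. Nombres Bordeaux 21 (2009),
559--587.

\bibitem{HZ}
D. Han and H. Zhang, Erd\H{o}s-Ginzburg-Ziv theorem and Noether number for
$C_m\ltimes_\varphi C_{mn}$, J. Number Theory 198 (2019), 159--175.

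\bibitem{NP}
N. Nikolov and L. Pyber, Product decompositions of quasirandom groups and a
Jordan type theorem, J. Eur. Math. Soc. 13 (2011), 1063--1077.

\bibitem{Olson}
J. E. Olson, On a combinatorial problem of Erd\H{o}s, Ginzburg, and Ziv,
J. Number Theory 8 (1976), 52--57.

\bibitem{Qu}
Y. Qu, The Erd\H{o}s--Ginzburg--Ziv theorem for finite groups,
arXiv:2610.26122.

\bibitem{QW}
Y. Qu and G. Wang, The Gao-Zhuang conjecture for the Heisenberg group over
$\mathbb F_p$, arXiv:2608.23319.

\bibitem{QWL}
Y. Qu, G. Wang and Y. Li, The equality between the Erd\H{o}s-Ginzburg-Ziv
constant and the short product-one constant for finite nonabelian groups,
arXiv:2608.15568.

\bibitem{Ren}
Z. Ren, EULER: Exploring underused links with evidence-checked return for
multi-agent mathematical discovery, arXiv:2609.00032.

\bibitem{Volkmann}
A. Volkmann, A uniform proof for the small Davenport constant of the
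exponent-$p$ Heisenberg group, arXiv:2608.18651.

\bibitem{ZG}
J. Zhuang and W. Gao, Erd\H{o}s-Ginzburg-Ziv theorem for dihedral groups of
large prime index, European J. Combin. 26 (2005), 1053--1059.

\end{thebibliography}

\end{document}
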